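\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\Inf}{\mathsf{Inf}}
\newcommand{\Sup}{\mathsf{Sup}}
\newcommand{\DSum}{\mathsf{DSum}}
\newcommand{\LimInf}{\mathsf{LimInf}}
\newcommand{\LimSup}{\mathsf{LimSup}}
\newcommand{\LimInfAvg}{\mathsf{LimInfAvg}}
\newcommand{\LimSupAvg}{\mathsf{LimSupAvg}}
\newcommand{\cl}[1]{\mathit{SafetyCl}(#1)}
\newcommand{\trans}[3]{#1\xrightarrow{#2}#3}
\newcommand{\PTime}{\textsc{PTime}}
\newcommand{\PSpace}{\textsc{PSpace}}
\newcommand{\ExpTime}{\textsc{ExpTime}}
\newcommand{\ExpSpace}{\textsc{ExpSpace}}

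\title{Safety and Liveness of Quantitative Automata via Tight Runs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boker, Henzinger, Mazzocchi, and Sara\c{c} showed how to decide whether a nondeterministic quantitative automaton is safe, live, or constant, how to construct its safety closure, and how to decompose it into a safe and a live automaton. For limit-average automata, their safety check relies on the limitedness theorem for distance automata and on a determinization.

We give a short proof that needs neither. A telescoping sum identifies the ultimately periodic runs that achieve the best value available to them, and safety becomes inclusion between B\"uchi automata of linear size. This also shows that safety of limit-average automata is \PSpace-complete, where the known upper bound was \ExpSpace. We recover all their other bounds for these tasks except one, which we show to be false: in the presence of nondeterminism, a safety-liveness decomposition can require exponentially many states.
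\end{abstract}

\section{Introduction}

\paragraph{Boolean safety and liveness.}
A set of infinite words is safe if every word outside it is excluded by a finite prefix, and live if no finite prefix excludes anything. Every set is the intersection of a safe set and a live set~\cite{AS85}. For a B\"uchi automaton, both notions can be tested by comparing languages: a language is safe iff it contains its closure, and live iff its closure contains all words~\cite{AS87}.

\paragraph{Quantitative safety and liveness in automata.}
A quantitative automaton~\cite{CDH10} maps infinite words to real numbers. It aggregates the weights along a run by a value function, usually one of $\Inf$, $\Sup$, $\LimInf$, $\LimSup$, $\LimInfAvg$, $\LimSupAvg$, and $\DSum$. Safety and liveness were extended to such functions in~\cite{HMS23}, and studied for automata by Boker, Henzinger, Mazzocchi, and Sara\c{c}~\cite{BHMS23,BHMS25}. The main obstacle is the safety of limit-average automata. Their equivalence problem is undecidable~\cite{DDG10}, so one cannot simply compare such an automaton with its closure.

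\paragraph{Contributions and overview.}
We give a simpler proof of the main result of~\cite{BHMS23,BHMS25} on automata, in the following form.

\begin{thm}\label{thm:main}
Let $\Val$ be one of the seven value functions above, and let $\A$ range over nondeterministic $\Val$-automata.
\begin{enumerate}
\item An automaton for the safety closure of $\A$ can be constructed in \PTime.
\item For $\Inf$ and $\DSum$, every $\A$ is safe. For the other five value functions, deciding whether $\A$ is safe is \PSpace-complete.
\item Deciding whether $\A$ is live, and whether $\A$ is constant, are \PSpace-complete.
\item $\A$ is the pointwise minimum of its safety closure and a live $\Val$-automaton. The latter can be constructed in \PTime{} if $\A$ is deterministic or $\Val\in\{\Inf,\Sup,\DSum\}$. Otherwise it can be constructed in \ExpTime, and exponential size is unavoidable.
\end{enumerate}
\end{thm}

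The statement departs from~\cite{BHMS25} in two places. For limit averages, item~2 improves the \ExpSpace{} bound and closes the gap left open there. In item~4, \cite[Thm.~9.5]{BHMS25} claims \PTime{} in all the remaining cases too. We do not prove that claim, because Theorem~\ref{thm:lower} refutes it.

The idea is as follows. The value of a run is at most the top value of the states in which it ends up. We mark some transitions as \emph{tight}, so that a run that eventually uses only tight transitions meets this bound. The converse fails for limit averages, but it holds for ultimately periodic runs (Section~\ref{sec:tight}). These runs suffice, because inclusion between B\"uchi automata is determined by ultimately periodic words (Section~\ref{sec:safety}). Liveness, constancy, and decomposition follow in Section~\ref{sec:liveness}.

Apart from textbook tools, we cite two results: the computation of top values and the complexity of B\"uchi inclusion. The original proof depends on both as well.

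\paragraph{Related Work.}
In~\cite{BHMS25}, safety of a limit-average automaton is decided by determinizing its closure, subtracting it from the automaton, and testing whether the difference is constant. That test reweights the automaton and rounds it to a distance automaton. Two lemmas then relate limit averages to limitedness, and the proof invokes the limitedness theorem with its \PSpace{} bound~\cite{Has82,LP04}. Lemma~\ref{lem:tight} and Theorem~\ref{thm:safety} replace this whole chain. Moreover, one reduction (Lemma~\ref{lem:hard}) replaces the separate hardness proofs.

The closest later work is that of Chalupa, Henzinger, Mazzocchi, and Sara\c{c}~\cite{CHMS24,CHMS25}. They already reduce the constant-function test to universality of $\LimInf$-automata, so the use of a co-B\"uchi condition for that test is theirs. For safety they keep the determinization and the \ExpSpace{} bound. To our knowledge, the direct criterion of Theorem~\ref{thm:safety} and the lower bound of Theorem~\ref{thm:lower} are new.

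Several ingredients are borrowed. Reweighting by a potential is due to Johnson~\cite{Joh77} and is used in~\cite{BHMS25}. Our state-dependent version resembles the gain and bias of Markov decision processes~\cite{How60}. On finite words, making all weights nonpositive and keeping those equal to zero goes back to Krob~\cite{Kro94}; see also~\cite{LM06}. The closure construction, the liveness criterion, the treatment of $\Inf$ and $\DSum$, and the decompositions of arbitrary properties and of deterministic $\Sup$-, $\LimInf$-, and $\LimSup$-automata come from~\cite{HMS23,BHMS25}. We include their proofs to be self-contained. The hardness proof follows the method of~\cite{MS72}, and the size lower bound is a fooling-set argument~\cite{GS96}.

\section{Quantitative Properties and Automata}\label{sec:prelim}

Fix a finite alphabet $\Sigma$. We write $u\prec w$ when the finite word $u$ is a prefix of $w\in\Sigma^\omega$. An ultimately periodic sequence is called a \emph{lasso}.

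A \emph{property} is a function $\varPhi$ from $\Sigma^\omega$ to a complete lattice. Its \emph{top value} and \emph{safety closure} are
\[
\top_\varPhi=\sup_{w}\varPhi(w),\qquad
\cl{\varPhi}(w)=\inf_{u\prec w}\ \sup_{w'}\varPhi(uw').
\]
Thus $\varPhi\le\cl{\varPhi}\le\top_\varPhi$, and the closure is monotone in $\varPhi$. Say that a value $v$ is \emph{refuted on $w$} if $\sup_{w'}\varPhi(uw')\not\ge v$ for some $u\prec w$. Following~\cite{BHMS25}, $\varPhi$ is \emph{safe} if on every $w$, every $v\not\le\varPhi(w)$ is refuted. It is \emph{live} if on every $w$ with $\varPhi(w)<\top_\varPhi$, some $v\not\le\varPhi(w)$ is not refuted. Since $v$ is refuted on $w$ exactly when $v\not\le\cl{\varPhi}(w)$, these definitions say that
\begin{itemize}
\item $\varPhi$ is safe iff $\varPhi=\cl{\varPhi}$;
\item $\varPhi$ is live iff $\varPhi(w)<\cl{\varPhi}(w)$ whenever $\varPhi(w)<\top_\varPhi$.
\end{itemize}
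In particular, $\varPhi$ is constant iff it is both safe and live. The closure is itself safe, because $\sup_{w'}\cl{\varPhi}(uw')\le\sup_{w'}\varPhi(uw')$ for every $u$.

An \emph{automaton} $\A$ has a finite set $Q$ of states, an initial state $\iota$, and finitely many transitions $\trans{p}{\sigma:x}{q}$ with $\sigma\in\Sigma$ and a rational weight $x$ written in binary. Each state has at least one transition on each letter, and exactly one if $\A$ is \emph{deterministic}. We assume that all states are reachable. A \emph{run} on $w$ is an infinite path from $\iota$ labeled by $w$.

The value $\Val(\rho)$ of a run $\rho$ with weights $x_0x_1\ldots$ is defined as follows. The functions $\Inf$, $\Sup$, $\LimInf$, and $\LimSup$ have their usual meaning. The \emph{limit averages} $\LimInfAvg$ and $\LimSupAvg$ are the lower and upper limits of $\frac1n\sum_{i<n}x_i$. Finally, $\DSum$ is $\sum_i\lambda^ix_i$ for a rational $\lambda\in(0,1)$. We identify $\A$ with the property $\A(w)=\sup\{\Val(\rho)\mid\rho\text{ is a run on }w\}$. We write $\A^q$ for $\A$ started in $q$, $\top_q$ for its top value, and $\top$ for $\top_\iota$.

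The functions $\LimInf$, $\LimSup$, $\LimInfAvg$, and $\LimSupAvg$ ignore finite prefixes, and the term \emph{prefix independent} refers to these four. An $\Inf$- or $\Sup$-automaton can store its running minimum or maximum in the state and emit it as the weight. This \emph{monotone form} has polynomial size, preserves determinism, and expresses the same property when read as a $\LimInf$- or $\LimSup$-automaton. Hence, for closures and for \PSpace{} upper bounds, these two cases reduce to the prefix-independent ones.

\begin{fact}[{\cite[Thm.~3 and its proof]{CDH10}, \cite{Kar78}}]\label{fact:top}
The top value of an automaton is rational and computable in \PTime. For prefix-independent $\Val$, it is attained by a lasso run, which can be found in \PTime.
\end{fact}

\begin{fact}[\cite{Buc62,SVW87}]\label{fact:buchi}
Language inclusion between nondeterministic B\"uchi automata is decidable in \PSpace. If an inclusion fails, then it fails on a lasso word.
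\end{fact}

\section{Subroutine: Tight Runs}\label{sec:tight}

In this section $\Val$ is prefix independent. Then $\top_p\ge\top_q$ for every transition from $p$ to $q$. So the top values along a run $\rho$ decrease to an eventual constant, which we denote by $\top(\rho)$. Every suffix of $\rho$ has the value $\Val(\rho)$, and therefore
\[
\Val(\rho)\le\top(\rho).
\]
We want to recognize when equality holds.

For limit averages, give each transition $\trans{p}{\sigma:x}{q}$ the \emph{reduced weight} $x-\top_p$. Along a cycle, $\top_p$ is constant and is at least the mean weight of the cycle. Hence no cycle has positive reduced weight. The maximal reduced weight $h(p)$ of a finite, possibly empty, path from $p$ is therefore well defined, and the Bellman--Ford algorithm computes it in \PTime. By the maximality of $h(p)$, the \emph{slack}
\[
s=h(p)-(x-\top_p)-h(q)
\]
of each transition is nonnegative.

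\begin{defi}[Tightness]
For limit averages, a transition is \emph{tight} if its slack is $0$. For $\LimInf$ and $\LimSup$, a transition $\trans{p}{\sigma:x}{q}$ is \emph{tight} if $x\ge\top_p$. A run is \emph{tight} if all but finitely many of its transitions are tight, except that for $\LimSup$ we only require infinitely many to be tight.
\end{defi}

\begin{lem}\label{lem:tight}
Every tight run $\rho$ satisfies $\Val(\rho)=\top(\rho)$. The converse holds for lasso runs, and for $\LimInf$ and $\LimSup$ it holds for all runs.
\end{lem}
\begin{proof}
For $\LimInf$ (resp.\ $\LimSup$), since there are finitely many weights, $\Val(\rho)\ge\top(\rho)$ iff all but finitely many (resp.\ infinitely many) weights of $\rho$ are at least $\top(\rho)$. This says that $\rho$ is tight.

For limit averages, let $\rho$ have states $q_i$, weights $x_i$, and slacks $s_i$. Summing the definition of slack gives
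\[
\frac1n\sum_{i<n}x_i=\frac1n\sum_{i<n}\top_{q_i}-\frac1n\sum_{i<n}s_i+\frac{h(q_0)-h(q_n)}{n}.
\]
The first term on the right tends to $\top(\rho)$ and the last to $0$. If $\rho$ is tight, the average slack tends to $0$. If $\rho$ is a lasso that is not tight, it tends to the mean slack of the repeated cycle, which is positive.
\end{proof}

The restriction to lassos is necessary. Take a single state with loops $a:0$ and $b:1$, and a word with $a$ exactly at the positions $2^k$. Its run has limit average $1$ but is not tight.

\section{Safety of Quantitative Automata}\label{sec:safety}

\subsection{Constructing the Safety Closure}

For two of the value functions there is nothing to construct.

\begin{prop}\label{prop:safe}
All $\Inf$-automata and $\DSum$-automata are safe.
\end{prop}
\begin{proof}
For $\Inf$, suppose $\A(w)<v$. By K\"onig's lemma, there is a prefix $u\prec w$ on which every finite run meets a weight below $v$. There are finitely many weights, so $\sup_{w'}\A(uw')<v$.

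For $\DSum$, let $W$ bound the absolute values of the weights. The values of two words with a common prefix of length $n$ differ by at most $2W\lambda^n/(1-\lambda)$. Hence $\cl{\A}=\A$.
\end{proof}

Now let $\Val$ be prefix independent, and let $R(u)$ be the set of states reached from $\iota$ on $u$. Then
\begin{equation}\label{eq:sup}
\sup_{w'}\A(uw')=\max_{q\in R(u)}\top_q ,
\end{equation}
and by Fact~\ref{fact:top} some run on an extension of $u$ attains this value.

\begin{thm}\label{thm:closure}
For prefix-independent $\Val$, we have $\cl{\A}(w)=\max\{\top(\rho)\mid\rho\text{ is a run on }w\}$. An automaton for $\cl{\A}$ can be constructed in \PTime. It can be read as an $\Inf$- or a $\Val$-automaton, and it is deterministic if $\A$ is.
\end{thm}
\begin{proof}
By~\eqref{eq:sup}, $\cl{\A}(w)\ge v$ iff every prefix of $w$ has a finite run ending in a state $q$ with $\top_q\ge v$. Such a run visits only states of this kind. By K\"onig's lemma, the condition is equivalent to $\top(\rho)\ge v$ for some run $\rho$ on $w$.

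For the automaton, give every transition into $q$ the weight $\top_q$. The weights along a run $\rho$ then decrease to $\top(\rho)$.
\end{proof}

By~\eqref{eq:sup}, the subset construction gives a deterministic automaton for the closure in \ExpTime. We will not need it.

\subsection{Deciding Safety of Quantitative Automata}

We begin with the hardness of all three decision problems.

\begin{lem}\label{lem:hard}
Deciding liveness and constancy is \PSpace-hard for all seven value functions. Deciding safety is \PSpace-hard for all but $\Inf$ and $\DSum$.
\end{lem}
\begin{proof}
Fix a deterministic one-tape machine $M$ that decides a \PSpace-complete language in polynomial space. Given an input, let the infinite word $z$ list the configurations of $M$ in blocks of a common polynomial length $m$, repeating the halting configuration forever. A letter is a separator or a tape cell, and the scanned cell also carries the state of $M$. A letter is \emph{accepting} or \emph{rejecting} if it carries the corresponding halting state.

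As usual, $z$ is determined by its first $m+1$ letters and by a fixed local rule $z[i+m]=f(z[i-1],z[i],z[i+1])$ for $i\ge1$. By guessing $i$ and counting, a total finite-word automaton $\N$ of polynomial size accepts the words whose last letter violates one of these conditions. It accepts no prefix of $z$, and it accepts each $w\ne z$ cut off at the first position where $w$ differs from $z$.

To obtain $\A$, add two sinks $q_0$ and $q_1$ to $\N$. Redirect to $q_1$ every transition that reads an accepting letter or enters a final state. Redirect to $q_0$ every other transition that reads a rejecting letter. Transitions into $q_j$ have weight $j$. The remaining ones have weight $0$ for $\Sup$ and weight $1$ otherwise. A run that reaches $q_1$ has the largest possible value $\Val(1^\omega)$. Such a run exists on any word with a wrong first letter, so $\top=\Val(1^\omega)$.

If $M$ accepts, then $z$ has an accepting letter and no rejecting one. Every word then has a run to $q_1$, so $\A$ is constant and live. If $M$ rejects, then all runs on $z$ enter $q_0$ at the first rejecting letter. Then $\A(z)=\cl{\A}(z)<\top$, so $\A$ is neither constant nor live.

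For safety, add a fresh letter that leads from every state to $q_1$ with weight $1$. For the five value functions in question, the closure becomes the constant $1$. The automaton is the constant $1$ if $M$ accepts, and it maps $z$ to $0$ otherwise. So it is safe iff $M$ accepts.
\end{proof}

For the upper bound, let $\Val$ be prefix independent and define
\begin{align*}
S_v&=\{w\mid w\text{ has a run $\rho$ with }\top(\rho)\ge v\},\\
T_v&=\{w\mid w\text{ has a tight run $\rho$ with }\top(\rho)\ge v\}.
\end{align*}
Both languages have B\"uchi automata with at most $2|Q|$ states, constructible in \PTime. For $S_v$, keep the states with $\top_q\ge v$ and make them all accepting. For $T_v$, use two copies of these states, only the second of which is accepting. A run may move to the second copy at any time and must then stay there using tight transitions. For $\LimSup$, a run is instead in the second copy exactly when its last transition was tight.

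\begin{thm}\label{thm:safety}
For prefix-independent $\Val$, the automaton $\A$ is safe iff $S_v\subseteq T_v$ for all $v\in\{\top_q\mid q\in Q\}$. Consequently, safety is \PSpace-complete for $\Sup$, $\LimInf$, $\LimSup$, $\LimInfAvg$, and $\LimSupAvg$.
\end{thm}
\begin{proof}
Suppose the inclusions hold. Take a word $w$ and let $v=\cl{\A}(w)$. By Theorem~\ref{thm:closure}, $v$ is the top value of a state and $w\in S_v$. So $w\in T_v$, and Lemma~\ref{lem:tight} gives $\A(w)\ge v$. Hence $\A$ is safe.

Conversely, suppose $\A$ is safe. By Fact~\ref{fact:buchi}, it suffices to show that every lasso word $w\in S_v$ lies in $T_v$. The runs of $\A$ on $w$ are the runs of a finite one-letter automaton, the product of $\A$ with the lasso-shaped graph of $w$. Applied to this product, Fact~\ref{fact:top} gives a lasso run $\rho$ on $w$ with $\Val(\rho)=\A(w)$. By Theorem~\ref{thm:closure} and safety,
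\[
\Val(\rho)\le\top(\rho)\le\cl{\A}(w)=\A(w)=\Val(\rho).
\]
So equality holds throughout. By Lemma~\ref{lem:tight} the run $\rho$ is tight, and $\top(\rho)=\cl{\A}(w)\ge v$. Thus $w\in T_v$.

The at most $|Q|$ inclusions can be checked in \PSpace{} by Fact~\ref{fact:buchi}. Hardness is Lemma~\ref{lem:hard}.
\end{proof}

This proves items~1 and~2 of Theorem~\ref{thm:main}.

\section{Liveness of Quantitative Automata}\label{sec:liveness}

\subsection{Deciding Liveness of Quantitative Automata}

\begin{lem}\label{lem:live}
For prefix-independent $\Val$, the automaton $\A$ is live iff $\cl{\A}$ is the constant $\top$, that is, iff $S_\top=\Sigma^\omega$.
\end{lem}
\begin{proof}
If the closure is the constant $\top$, then $\A$ is live by definition. Otherwise $\sup_{w'}\A(uw')<\top$ for some $u$. An extension $w$ of $u$ attains this supremum. Then $\A(w)=\cl{\A}(w)<\top$, so $\A$ is not live.
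\end{proof}

\begin{thm}\label{thm:live}
For all seven value functions, deciding liveness and deciding constancy are \PSpace-complete.
\end{thm}
\begin{proof}
Hardness is Lemma~\ref{lem:hard}. For every value function but $\DSum$, liveness is in \PSpace{} by Lemma~\ref{lem:live} and Fact~\ref{fact:buchi}. So is constancy, which is the conjunction of safety and liveness.

A $\DSum$-automaton is safe, so it is live iff it is constant. Define the slack of $\trans{p}{\sigma:x}{q}$ as $\top_p-x-\lambda\top_q\ge0$. By telescoping, a run with slacks $s_i$ has the value $\top-\sum_i\lambda^is_i$. If $w$ has a run whose slacks are all $0$, then $\A(w)=\top$. Otherwise, by K\"onig's lemma, there is an $n$ such that every run on $w$ has a positive slack within $n$ steps. Then $\A(w)\le\top-\lambda^n\varepsilon$, where $\varepsilon$ is the least positive slack. Hence $\A$ is constant iff the transitions of slack $0$, with all states accepting, form a universal B\"uchi automaton.
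\end{proof}

To test for a given constant, one also compares it with $\top$. This proves item~3 of Theorem~\ref{thm:main}.

\subsection{Safety-Liveness Decompositions}

All our decompositions raise the property to its top value on a set of words where it agrees with its closure. A set of words is \emph{dense} if it contains an extension of every finite word.

\begin{lem}\label{lem:decomp}
Let $E$ be a set of words on which $\varPhi=\cl{\varPhi}$. Let $\varPhi_E$ equal $\top_\varPhi$ on $E$ and $\varPhi$ elsewhere. Then $\varPhi=\min(\cl{\varPhi},\varPhi_E)$. Moreover, $\varPhi_E$ is live if \textup{(i)} $E$ contains every word on which $\varPhi=\cl{\varPhi}$, or \textup{(ii)} $E$ is dense.
\end{lem}
\begin{proof}
The equation follows from $\varPhi\le\cl{\varPhi}\le\top_\varPhi$. The top value of $\varPhi_E$ is $\top_\varPhi$. Suppose $\varPhi_E(w)<\top_\varPhi$, so that $w\notin E$. In case~(i), $\varPhi_E(w)=\varPhi(w)<\cl{\varPhi}(w)\le\cl{\varPhi_E}(w)$. In case~(ii), $\cl{\varPhi_E}(w)=\top_\varPhi$.
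\end{proof}

Case~(i) is the decomposition theorem for arbitrary properties~\cite{HMS23}. For $\Inf$- and $\DSum$-automata, which are safe, a one-state automaton carrying the largest weight of $\A$ serves as the live component. We turn to the other value functions.

\begin{thm}\label{thm:decomp}
Given a $\Val$-automaton $\A$, a live $\Val$-automaton $\C$ with $\A=\min(\cl{\A},\C)$ can be constructed
\begin{enumerate}
\item[(a)] in \PTime{} and deterministic, if $\A$ is deterministic and $\Val\in\{\Sup,\LimInf,\LimSup\}$;
\item[(b)] in \ExpTime{} if $\Val$ is prefix independent, and in \PTime{} if $\A$ is also deterministic;
\item[(c)] in \PTime{} if $\Val=\Sup$.
\end{enumerate}
\end{thm}
\begin{proof}
In each case we express $\A_E$ for a set $E$ as in Lemma~\ref{lem:decomp}.

(a) For $\LimInf$ and $\LimSup$, set the weight of every tight transition to $\top$. All other weights are below $\top$. Let $\rho$ be the run on $w$. By Lemma~\ref{lem:tight} and Theorem~\ref{thm:closure}, $\A(w)=\cl{\A}(w)$ iff $\rho$ is tight, and in that case $\C(w)=\top$. If $\rho$ is not tight, then $\C(w)=\A(w)$. Indeed, for $\LimSup$ only finitely many of its weights change. For $\LimInf$, the changed weights are at least $\top(\rho)>\Val(\rho)$ both before and after the change. So case~(i) applies.

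For $\Sup$, apply this to the monotone form, read as a $\LimSup$-automaton. There a tight transition is followed only by tight ones. The weights of $\C$ thus remain nondecreasing, and $\C$ can be read as a $\Sup$-automaton.

For (b) and (c) we use case~(ii). Let $\mu$ be the least weight of $\A$. It suffices to build an automaton with value $\top$ on $E$ and $\mu$ elsewhere, since its nondeterministic union with $\A$ expresses $\A_E$.

(b) For each state $q$, find a lasso word $w_q$ with $\A^q(w_q)=\top_q$. For a nonempty $R\subseteq Q$, let $w_R=w_q$ for a fixed $q\in R$ that maximizes $\top_q$. The set $E=\{u\,w_{R(u)}\mid u\in\Sigma^*\}$ is dense, and $\A=\cl{\A}$ on $E$ by~\eqref{eq:sup}. The automaton for $E$ tracks $R(u)$ while emitting $\mu$. At any time it may start checking that the rest of the input is $w_{R(u)}$. It emits $\top$ as long as the check succeeds, and $\mu$ forever if it fails. If $\A$ is deterministic, only singleton sets $R(u)$ occur.

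(c) Say that a finite word $y$ \emph{settles} a state $p$ if $\A^p(yw')$ does not depend on $w'$. Extensions of $y$ then settle $p$ too. Every $y$ can be extended by at most $|Q|$ letters so as to settle $p$: consider the states reached from $p$ on $y$, and follow a shortest path from them through a heaviest reachable transition. Treating the states one after another yields a word $y$ of length at most $|Q|^2$ that settles them all. Then $\A(uyw')$ is independent of $w'$ for each $u$, so $\A=\cl{\A}$ on the dense set $E=\Sigma^*y\Sigma^\omega$. The automaton for $E$ guesses an occurrence of $y$. It emits $\top$ on completing it, and $\mu$ otherwise.
\end{proof}

The exponential cost in~(b) cannot be avoided, whichever safe component is chosen.

\begin{thm}\label{thm:lower}
Let $\Val$ be prefix independent and $n\ge1$. There is a $\Val$-automaton $\A_n$ with $4n+2$ states and $n+1$ letters such that, whenever $\A_n=\min(\varPsi,\C)$ for a safe property $\varPsi$ and a live $\Val$-automaton $\C$, the automaton $\C$ has at least $2^n/(2n)$ states.
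\end{thm}
\begin{proof}
Let $[n]=\{1,\dots,n\}$ and $\Sigma=[n]\cup\{\#\}$. Define $\A_n(w)=1$ if $w=x\#y\#w'$ with $x,y\in[n]^*$, where some $i\in[n]$ occurs in $x$, does not occur in $y$, and satisfies $w'\in\Sigma^*i^\omega$. Otherwise let $\A_n(w)=0$.

The automaton waits in its initial state and guesses $i$ when it reads it in $x$. For each $i$ it has four states, which read the rest of $x$, the word $y$, a prefix of $w'$, and the tail $i^\omega$. A failed check leads to a sink. The loops that read the tails have weight $1$, and all other transitions have weight $0$. Each run has eventually constant weights, so this works for all four value functions.

Identify each $X\subseteq[n]$ with the word that lists it in increasing order. Since $\C\ge\A_n$, the top value of $\C$ is at least $1$. By Lemma~\ref{lem:live} and~\eqref{eq:sup}, for each $X$ the automaton $\C$ has a run of value at least $1$ on some word $X\#X\#w_X$. Let $q_X$ be the state of this run after the first $\#$. Let $i_X\in[n]$ satisfy $w_X\in\Sigma^*i_X^\omega$ if there is such a letter, and let $i_X=1$ otherwise. It suffices to show that $X$ is determined by $q_X$, $i_X$, and whether $i_X\in X$.

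Suppose that distinct sets $X$ and $Y$ agree on these three data, and assume by symmetry that $X\not\subseteq Y$. Let $w=X\#Y\#w_Y$. Splicing the two runs at $q_X=q_Y$ gives $\C(w)\ge1$. For $j\in X\setminus Y$, every sufficiently long prefix $u\prec w$ satisfies $\A_n(uj^\omega)=1$. Hence
\[
\varPsi(w)=\cl{\varPsi}(w)\ge\cl{\A_n}(w)=1.
\]
It follows that $\A_n(w)=1$, which forces $i_Y\in X\setminus Y$. But the letter $i_X=i_Y$ belongs to $X$ iff it belongs to $Y$, a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. It also contradicts~\cite[Thm.~9.5]{BHMS25}. The proof given there takes a word with a run that ends in an optimal cycle of its component, and infers that the automaton agrees with its closure on that word. This is valid for deterministic automata. With nondeterminism, a second run on the same word can keep a higher top value within reach without attaining it.

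\section{Conclusions}

Although the threshold languages of limit-average automata need not be $\omega$-regular, their safety is a question about the $\omega$-regular languages $S_v$ and $T_v$, and can be settled on lassos. This removes distance automata and determinization from the proof, and places safety, liveness, and constancy in \PSpace{} for all seven value functions. Decomposition is the one task for which nondeterminism forces an exponential output. We have not addressed co-safety and co-liveness of nondeterministic automata, which were left open in~\cite{BHMS25}.

\end{document}
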